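\documentclass[10pt,onecolumn,amssymb,amsmath,aps,prd,nofootinbib]{revtex4}

\begin{document}

\title{The Existence of Ghost-Free Theories of Gravity without a Metric Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metric action leaves little room around General Relativity: near flat space it admits one healthy scalar mode, with Yukawa strength $1/3$, and no more. We show that this limit disappears when the metric action is given up. For any $N$ distinct masses and any $N$ positive strengths we construct a four-dimensional equation of order $2N+2$ in which the metric is the only gravitational field. It is consistent in the ``third way'': its divergence vanishes because of the equation itself. It conserves matter, has a causal and well-posed Cauchy problem, obeys a positive energy theorem and keeps every solution of General Relativity with traceless matter. Apart from Starobinsky's model, none of these equations is equivalent to an identically conserved one, so none has a covariant action for the metric alone. For $N\geq2$ this remains true after local redefinitions of the metric. As in the known three-dimensional examples, an action with additional fields does exist.
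\end{abstract}

\maketitle

\section{Introduction}

An action principle settles the consistency of a gravitational equation in advance. By Noether's second theorem, the variation of a covariant metric action is identically conserved, and it can be equated to the stress tensor of matter. In four dimensions and at second order, Lovelock's theorem leaves only General Relativity (GR) with a cosmological constant \cite{Lovelock}.

Higher derivatives give little additional freedom. Starobinsky's model $R+R^2/6m^2$ adds a healthy scalar, which corrects Newton's potential by a Yukawa term of strength $1/3$ \cite{Starobinsky,Stelle}. A massive spin-two mode is a ghost \cite{Stelle}. Terms $R\Box^kR$ add further scalars, but the strengths of the Yukawa terms then alternate in sign, and ghosts or tachyons appear \cite{QS,HOW}.

Escamilla-Rivera and Fabris \cite{EF} asked whether a viable theory could lack a variational principle. They proposed to insert running couplings $G(R,T)$ and $\Lambda(R,T)$ directly in the field equations, keeping the vacuum of GR and accepting an extended notion of conservation. Their evidence was a cosmological model for which they reported a density contrast growing as $t^{4/3}$. They did not study the Cauchy problem or the sign of the energy.

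There are two routes to a consistent metric equation without a metric action. The first keeps identical conservation. It yields nothing new up to third order \cite{AP}, and whether it ever does was long open \cite{DP}. Navarro and Navarro have recently constructed identically conserved tensors that are not variational \cite{NN}, and an obstruction can persist on Ricci-flat metrics \cite{RicciFlat}. These results establish the existence of such tensors, which is a separate matter from the viability of the resulting theories.

The second route is the third way of Bergshoeff \textit{et al.} \cite{MMG,ThirdWay}, in which the divergence vanishes only on shell. It has produced many gravity theories in three dimensions \cite{EMG,CDHR}, and $p$-form theories in any dimension \cite{BDT}. Finding gravitational examples in higher dimensions is posed as a problem in Refs.~\cite{ThirdWay,Deger}. The closest four-dimensional precedents known to us are the elimination of the second metric from bimetric gravity \cite{HSS} and of the scalar from hybrid metric-Palatini gravity \cite{Hybrid}. Both lead to equations that are consistent on shell. The $N=1$ member of our family is of the hybrid type, and we do not claim that elimination as new.

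In this paper we answer the following question: can a four-dimensional equation for the metric have arbitrarily high order, and still be causal and have positive energy? It can, and every finite spectrum of massive scalars with attractive forces occurs. We also show that the first route cannot achieve this. The alternation of signs follows from identical conservation alone, whether or not there is a Lagrangian.

We use three known tools. These are the description of a hyperbolic sigma model by conformally coupled scalars \cite{KL} (see also \cite{Copies} for sums of Einstein--Hilbert terms of conformally related metrics), the Einstein frame of tensor--multi-scalar gravity \cite{DEF}, and the continued fraction of an indefinite string, which goes back to Stieltjes, Krein and Langer \cite{EK,Eckhardt}. What is new is a chain of interactions that allows all the scalars to be eliminated locally for any spectrum, and the proof that the resulting equation has no identically conserved form.

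\section{A third-way Theory of Gravity}

What should a theory without a metric action deliver? It should be consistent with matter, predictive, free of negative energies and close to GR, and it should not be a metric Lagrangian theory in disguise. We use signature $(-+++)$ and $8\pi G=1$, and write $T=T^\mu{}_\mu$. A cosmological constant may be included in $T_{\mu\nu}$.

\medskip
\noindent\textbf{Theorem.} \textit{Let $N\geq1$, $0<m_1<\dots<m_N$ and $\alpha_1,\dots,\alpha_N>0$. There is a symmetric tensor $E_{\mu\nu}$ of order $2N+2$ in the metric, built rationally from the curvature, $T_{\mu\nu}$ and their covariant derivatives. It is regular on an open set $\mathcal U$ of configurations that includes all those with $R\equiv T\equiv0$. In $\mathcal U$ the equation $E_{\mu\nu}=0$ has the following properties.}
\begin{itemize}
\item[(a)] \textit{There is a positive local scalar $\Omega_n$ such that, identically,}
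\begin{equation}\label{bianchi}
\nabla^\mu E_{\mu\nu}-E^\lambda{}_\lambda\,\nabla_\nu\ln\Omega_n=-\nabla^\mu T_{\mu\nu}.
\end{equation}
\item[(b)] \textit{The Cauchy problem is locally well posed, with $2+N$ gravitational degrees of freedom and no propagation outside the light cone. This holds in vacuum, and with Klein--Gordon fields, Maxwell fields or a barotropic fluid with $\rho+p>0$ and $0<dp/d\rho\leq1$.}
\item[(c)] \textit{If matter obeys the dominant energy condition, complete asymptotically flat data have $E_{\rm ADM}\geq|P_{\rm ADM}|$, and only Minkowski space has zero energy.}
\item[(d)] \textit{Every solution of GR with $T=0$ is a solution. The Newtonian potential of a mass $M$ is $-(GM/r)(1+\sum_a\alpha_ae^{-m_ar})$.}
\item[(e)] \textit{Unless $N=1$ and $\alpha_1=1/3$, the vacuum equation is not equivalent to any identically conserved metric equation that is smooth at flat space. For $N\geq2$ this holds even after a local redefinition of the metric.}
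\end{itemize}
The fall-off in (c) and the meaning of equivalence in (e) are specified below. Part (d) is derived in Sec.~\ref{sec:sol}.

\medskip
\noindent\textit{The field equations.} Take real constants $c_0,\dots,c_n$ with $\sum_kc_k=1$, constants $b_0,\dots,b_n\geq0$, and constants $\lambda_0,\dots,\lambda_{n-1}>0$. Terms containing $\lambda_{-1}$ or $\lambda_n$ are omitted. The length $n$ and the constants will be fixed by the spectrum.

We build a chain of metrics $g_k=\Omega_k^2g$, with scalar curvatures $R_k$ and wave operators $\Box_k$. Starting from $\Omega_0=1$, each metric determines the next one:
\begin{equation}\label{rec}
\frac{\Omega_{k+1}}{\Omega_k}=1-\frac{1}{12\lambda_k}\left[c_kR_k-6b_k\Box_kR_k-4\lambda_{k-1}\Big(1-\frac{\Omega_{k-1}^3}{\Omega_k^3}\Big)+\delta_{k0}T\right],\qquad 0\leq k<n.
\end{equation}
For each $k$ with $b_k>0$ we also define
\begin{equation}\label{Y}
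Y_k=b_k\Omega_kR_k.
\end{equation}
We collect the $\Omega_k$ and $Y_k$ in a vector $X^I$, with $X^0=\Omega_0=1$, and introduce a quadratic and a quartic form,
\begin{eqnarray}
\Phi&=&Q_{IJ}X^IX^J=\sum_kc_k\Omega_k^2+2\sum_{b_k>0}\Omega_kY_k,\label{Phi}\\
V&=&\sum_{k<n}\lambda_k\left(\Omega_{k+1}^4-4\Omega_k^3\Omega_{k+1}+3\Omega_k^4\right)+\sum_{b_k>0}\frac{\Omega_k^2Y_k^2}{2b_k}.\label{V}
\end{eqnarray}
The theory is
\begin{equation}\label{E}
E_{\mu\nu}\equiv\Phi G_{\mu\nu}+Vg_{\mu\nu}-(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)\Phi
+6Q_{IJ}\Big(\nabla_\mu X^I\nabla_\nu X^J-\frac12g_{\mu\nu}\nabla X^I\!\cdot\!\nabla X^J\Big)-T_{\mu\nu}=0.
\end{equation}
The $X^I$ are explicit rational expressions in $R$, $T$ and their derivatives. Thus $1/\Phi$ and $V/\Phi$ are running gravitational and cosmological couplings in the spirit of Ref.~\cite{EF}, and the remaining terms make the equation consistent. The set $\mathcal U$ is defined by $\Phi>0$ and $\Omega_k>0$ for all $k$.

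The links in (\ref{V}) have been chosen for two properties. The derivative of a link with respect to $\Omega_k$ is linear in $\Omega_{k+1}$, and
\begin{equation}\label{square}
x^4-4y^3x+3y^4=(x-y)^2\left[(x+y)^2+2y^2\right].
\end{equation}
Hence $V\geq0$. When the $\Omega_k$ are positive, $V$ vanishes only on the ray through the vector $X_*$ with all $\Omega_k=1$ and all $Y_k=0$. Note that $Q(X_*,X_*)=1$.

\medskip
\noindent\textit{The conservation identity.} Put $P=R-6\Box$ and, for a scalar $u$,
\begin{equation}
K_{\mu\nu}[u]=u^2G_{\mu\nu}-(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)u^2+6\nabla_\mu u\nabla_\nu u-3g_{\mu\nu}(\nabla u)^2.
\end{equation}
Where $u\neq0$, this is $u^2$ times the Einstein tensor of $u^2g$. Its trace is $-uPu$. Its divergence is $-(Pu)\nabla_\nu u$, because $\nabla^\mu(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)f=R_{\mu\nu}\nabla^\mu f$. Diagonalising $Q$ writes $E_{\mu\nu}$ as a signed sum of such tensors plus $Vg_{\mu\nu}-T_{\mu\nu}$. Since $X^I\partial_IV=4V$, we obtain, for arbitrary functions $X^I$ with $X^0=1$,
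\begin{equation}\label{ids}
E^\lambda{}_\lambda=-S_IX^I,\qquad
\nabla^\mu E_{\mu\nu}=-S_I\nabla_\nu X^I-\nabla^\mu T_{\mu\nu},\qquad
S_I\equiv Q_{IJ}PX^J-\partial_IV+\delta^0_I\,T.
\end{equation}

We now use the conformal covariance $P(\Omega_kf)=\Omega_k^3(R_k-6\Box_k)f$. It gives $S_{Y_k}=\Omega_k^3R_k-\Omega_k^2Y_k/b_k$, so $S_{Y_k}=0$ is Eq.~(\ref{Y}). With that value of $Y_k$ we have $PY_k-\Omega_kY_k^2/b_k=-6b_k\Omega_k^3\Box_kR_k$, and therefore
\begin{equation}
\frac{S_{\Omega_k}}{\Omega_k^3}=c_kR_k-6b_k\Box_kR_k-12\lambda_k\Big(1-\frac{\Omega_{k+1}}{\Omega_k}\Big)-4\lambda_{k-1}\Big(1-\frac{\Omega_{k-1}^3}{\Omega_k^3}\Big)+\delta_{k0}T.
\end{equation}
For $k<n$, $S_{\Omega_k}=0$ is Eq.~(\ref{rec}). The definitions (\ref{rec}) and (\ref{Y}) thus say exactly that every $S_I$ except $S_{\Omega_n}$ vanishes. The first identity in (\ref{ids}) then gives $S_{\Omega_n}=-E^\lambda{}_\lambda/\Omega_n$, and the second becomes (\ref{bianchi}). This proves (a).\footnote{The identity extends to any dimension $d\geq3$. Take $b_k=0$, replace $6$ by $4(d-1)/(d-2)$ in $E_{\mu\nu}$ and $P$, and replace $T$ by $2T/(d-2)$ in $S_I$. Use the links $\Omega_{k+1}^q-q\Omega_k^{q-1}\Omega_{k+1}+(q-1)\Omega_k^q$ with $q=2d/(d-2)$. Then $S_{\Omega_k}=0$ is still linear in $\Omega_{k+1}$, and (\ref{bianchi}) holds with a factor $2/(d-2)$ in its second term.} In particular, $E_{\mu\nu}=0$ implies $\nabla^\mu T_{\mu\nu}=0$, so dust follows the geodesics of $g$.

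We have also shown that Eq.~(\ref{E}) is equivalent to the system
\begin{equation}\label{system}
E_{\mu\nu}=0,\qquad S_I=0\quad\mbox{for all }I,
\end{equation}
in which the $X^I$ with $I\neq0$ are independent unknowns. This system follows from the Lagrangian $\frac12Q_{IJ}X^IPX^J-V+\mathcal L_m$. However, the recursion finds $\Omega_{k+1}$ from the equation of a different field, beginning with the trace of the metric equation. As in minimal massive gravity \cite{ThirdWay}, the solution cannot be substituted back into the action.

\medskip
\noindent\textit{Choice of the constants.} We encode the desired spectrum in
\begin{equation}\label{F}
F(z)=\frac1z-\sum_{a=1}^N\frac{3\alpha_a}{z-m_a^2},\qquad h_0(z)=-\frac{1}{zF(z)}.
\end{equation}
The constants will be the coefficients of the finite continued fraction
\begin{equation}\label{cf}
h_k=6b_kz-c_k+\left(\frac1{h_{k+1}}-\frac{z}{2\lambda_k}\right)^{-1}\quad(k<n),\qquad h_n=6b_nz-c_n.
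\end{equation}
This type of expansion is known \cite{EK,Eckhardt}. We derive it because we need its signs and its length.

A real rational function has non-negative imaginary part in the upper half-plane exactly when it has the form
\begin{equation}\label{herg}
h=6bz-c+\tilde h,\qquad \tilde h=\sum_j\frac{w_j}{\nu_j-z},\qquad b\geq0,\quad w_j>0,\quad c,\nu_j\in\mathbb R.
\end{equation}
The map $h\mapsto-1/h$ therefore preserves the non-zero functions of this class, and it preserves their degree. Call such an $h$ admissible if it is finite at $z=0$ and does not tend to zero at infinity. The function
\[
zF=1-3\sum_a\alpha_a+\sum_a\frac{3\alpha_am_a^2}{m_a^2-z}
\]
has the form (\ref{herg}), has degree $N$, is bounded at infinity and equals $1$ at the origin. So $h_0$ is admissible, of degree $N$, with $h_0(0)=-1$.

Given an admissible $h_k$, read off $b_k$, $c_k$ and $\tilde h$ from (\ref{herg}). Admissibility gives $(b_k,c_k)\neq(0,0)$. If $\tilde h=0$, stop and put $n=k$. Otherwise set $2\lambda_k=\sum_jw_j>0$ and $r=-1/\tilde h-z/2\lambda_k$. The subtraction removes exactly the linear term of $-1/\tilde h$. Thus $r$ has the form (\ref{herg}), is bounded at infinity, and has degree one less than $\tilde h$. It is not identically zero, because $\tilde h(0)$ is finite. Then $h_{k+1}=-1/r$ satisfies (\ref{cf}) and is admissible, with $h_{k+1}(0)=\tilde h(0)=h_k(0)+c_k$.

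The degree falls at each step, so the process ends. Adding up the degrees and the values at the origin gives
\begin{equation}
n+\#\{k:b_k>0\}=N,\qquad \sum_kc_k=1.
\end{equation}
Hence $X$ has $N+1$ components. The form $Q$ is non-degenerate, since its blocks are $(c_k)$ with $c_k\neq0$ or $\left(\begin{smallmatrix}c_k&1\\1&0\end{smallmatrix}\right)$. Each step of (\ref{rec}) adds two derivatives, or four if $b_k>0$, and (\ref{Y}) adds two. So $X$ has order at most $2N$ in the metric, and $E_{\mu\nu}$ has order at most $2N+2$.

The $c_k$ have both signs, and we must find the signature of $Q$. Let $\mathcal M$ be one sixth of the Hessian of $V$ at $X_*$. By (\ref{square}), on a vector with components $(x_k,y_k)$,
\begin{equation}\label{pencil}
zQ+\mathcal M=z\sum_kc_kx_k^2+2\sum_{k<n}\lambda_k(x_{k+1}-x_k)^2+\sum_{b_k>0}\Big(2zx_ky_k+\frac{y_k^2}{6b_k}\Big).
\end{equation}
In particular $\mathcal M\geq0$, and its kernel is spanned by $X_*$. We complete the squares, first in the $y_k$ and then in $x_n,\dots,x_1$. What remains is $W_0x_0^2$, where
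\[
W_n=c_nz-6b_nz^2,\qquad W_k=c_kz-6b_kz^2+\Big(\frac1{2\lambda_k}+\frac1{W_{k+1}}\Big)^{-1}.
\]
Comparison with (\ref{cf}) shows that $W_k=-zh_k$. Consequently
\begin{equation}\label{res}
\left[(zQ+\mathcal M)^{-1}\right]^{00}=1/W_0=F(z).
\end{equation}

The polynomial $\det(zQ+\mathcal M)$ must therefore vanish at the $N+1$ poles of $F$. Choose real vectors $v_a\neq0$ with $\mathcal Mv_a=-m_a^2Qv_a$. The vectors $X_*,v_1,\dots,v_N$ belong to distinct eigenvalues of $Q^{-1}\mathcal M$, so they form a $Q$-orthogonal basis. Since $\mathcal M(v_a,v_a)>0$, we have $Q(v_a,v_a)<0$. Thus $Q$ has signature $(+,-,\dots,-)$.

Normalise $Q(v_a,v_a)=-1$. In this basis the left side of (\ref{res}) is $1/z-\sum_a(v_a^0)^2/(z-m_a^2)$, so
\begin{equation}\label{v0}
(v_a^0)^2=3\alpha_a.
\end{equation}

\medskip
\noindent\textit{Causality and energy.} In $\mathcal U$ define
\begin{equation}
\hat g_{\mu\nu}=\Phi g_{\mu\nu},\qquad Z^I=\Phi^{-1/2}X^I,\qquad A=Z^0=\Phi^{-1/2}.
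\end{equation}
The inverse map is $g=A^2\hat g$, $X=Z/A$. The point $Z$ ranges over the open part of the hyperboloid $Q(Z,Z)=1$ on which the $\Omega$-components are positive. Let $\varphi^i$ be coordinates there. Because of the signature of $Q$, the metric $\gamma_{ij}=-6Q(\partial_iZ,\partial_jZ)$ is positive definite everywhere.

Under $g\to\Phi g$ and $u\to\Phi^{-1/2}u$, the tensor $K_{\mu\nu}[u]$ is multiplied by $\Phi^{-1}$ and $Pu$ by $\Phi^{-3/2}$. Since $V$ is quartic, $E_{\mu\nu}=0$ and $S_I\partial_iZ^I=0$ become
\begin{eqnarray}
\hat G_{\mu\nu}&=&\gamma_{ij}\Big(\partial_\mu\varphi^i\partial_\nu\varphi^j-\frac12\hat g_{\mu\nu}\hat g^{\kappa\sigma}\partial_\kappa\varphi^i\partial_\sigma\varphi^j\Big)-V(Z)\hat g_{\mu\nu}+A^2T_{\mu\nu},\label{ein}\\
\hat\Box\varphi^i+\Gamma^i_{jl}(\gamma)\,\hat g^{\mu\nu}\partial_\mu\varphi^j\partial_\nu\varphi^l&=&\gamma^{ij}\left(\partial_jV-A^3T\,\partial_jA\right).\label{wave}
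\end{eqnarray}
The remaining component $S_IZ^I=0$ is the trace of (\ref{ein}), by (\ref{ids}). So Eq.~(\ref{E}) is exactly equivalent to (\ref{ein})--(\ref{wave}), a tensor--multi-scalar system \cite{DEF} with positive kinetic terms and a non-negative potential.

The Cauchy data are the first and second fundamental forms for $\hat g$, the fields $\varphi^i$ with their normal derivatives, and the matter data. They are subject only to the four Einstein constraints and any matter constraints. In wave coordinates for $\hat g$, both $\hat g$ and $\varphi$ obey quasilinear wave equations with principal part $\hat g^{\mu\nu}\partial_\mu\partial_\nu$. The matter equations listed in (b) are symmetric hyperbolic and causal, and they contain at most first derivatives of $\hat g$ and $\varphi$. In first-order form the whole system is therefore symmetric hyperbolic, with block-diagonal principal part.

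The right side of (\ref{ein}) is conserved. Indeed, the matter equations give $\hat\nabla^\mu(A^2T_{\mu\nu})=A^3T\partial_\nu A$, and by (\ref{wave}) the scalar terms contribute the opposite. The gauge conditions and constraints thus propagate as in GR. The standard theory \cite{CB} gives local existence for smooth data, uniqueness up to diffeomorphisms, continuous dependence and the domain of dependence property. Since $g$ and $\hat g$ have the same light cones, (b) follows.

For (c), we take the usual asymptotically flat fall-off with integrable energy density, together with $\Phi-1=O(r^{-1-\eta})$ and $\partial\Phi=O(r^{-2-\eta})$ for some $\eta>0$. Then $g$ and $\hat g$ have the same ADM four-momentum. The kinetic, potential and matter terms in (\ref{ein}) each obey the dominant energy condition. For complete data of this kind, the positive energy theorem \cite{SY,Witten} states that $E_{\rm ADM}\geq|P_{\rm ADM}|$, and that $E_{\rm ADM}=0$ only if the data embed in Minkowski space. In that case the three energy densities vanish separately. So $T_{\mu\nu}=0$, $\partial\varphi=0$ and $Z=X_*$, and $g=\hat g$ is flat. This proves (c).

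We shall need the linearised equations. Choose coordinates with $Z=X_*+\sum_a\varphi^av_a/\sqrt6+O(\varphi^2)$. To lowest order $\gamma_{ab}=\delta_{ab}$, $V=\frac12\sum_am_a^2(\varphi^a)^2$ and $\ln A=\sum_a\beta_a\varphi^a$, where $\beta_a=v_a^0/\sqrt6$. With (\ref{v0}), this gives
\begin{equation}\label{lin}
\hat G_{\mu\nu}=T_{\mu\nu},\qquad(\Box-m_a^2)\varphi^a=-\beta_aT,\qquad g_{\mu\nu}=\Big(1+2\sum_a\beta_a\varphi^a\Big)\hat g_{\mu\nu},\qquad 2\beta_a^2=\alpha_a.
\end{equation}
In particular, consider the flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) metrics $-dt^2+e^{2\omega(t)}d\mathbf x^2$. The linearised vacuum solutions among them are
\begin{equation}\label{modes}
\omega\in\mathrm{span}\{1,\ t,\ \cos m_at,\ \sin m_at\}.
\end{equation}
This space has dimension $2N+2$, so the order of $E_{\mu\nu}$ is exactly $2N+2$.

\medskip
\noindent\textit{Absence of a metric action.} A non-zero divergence does not by itself exclude an action, since it can be produced by multiplying a variational equation by a function. We must exclude every equivalent form.

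Let $H_{\mu\nu}[g]$ be a symmetric tensor built covariantly from finitely many derivatives of the metric. Assume that it is smooth near flat space, vanishes there, and satisfies $\nabla^\mu H_{\mu\nu}\equiv0$. Let $g\mapsto\tilde g[g]$ be a local covariant redefinition, smooth near flat space and fixing it. We call the pair a \textit{conserved form} of our theory if
\begin{itemize}
\item[(i)] $H_{\mu\nu}[\tilde g]=0$ for every vacuum solution $g$ of (\ref{E}) close enough to flat space, and
\item[(ii)] the linearisation of $H_{\mu\nu}=0$ has no FLRW solutions outside the space (\ref{modes}).
\end{itemize}
These conditions are weaker than equivalence. They hold whenever $H$ and $E$ are obtained from each other by linear differential operators with coefficients smooth near flat space. They still hold after an invertible local redefinition, since at linear order this acts on $\omega$ as a differential operator with constant coefficients, which preserves (\ref{modes}). In particular, a covariant metric action with equivalent equations would give a conserved form.

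We first find what identical conservation implies. On an FLRW metric, covariance gives $H^\mu{}_\nu=\mathrm{diag}(-\varrho,\pi,\pi,\pi)$, where $\varrho$ and $\pi$ are smooth functions of $u=\dot\omega$ and finitely many of its derivatives. For every function $u$,
\begin{equation}\label{cons}
\dot\varrho+3u(\varrho+\pi)=0.
\end{equation}
Let a subscript denote the order in $u$. At first order $\dot\varrho_1=0$ for all $u$, so $\varrho_1=0$. At second order $\dot\varrho_2=-3u\pi_1$, where $\pi_1=L(\partial_t)u$ for a real polynomial $L$. Taking $u=\cos\kappa t$ and averaging over a period gives $\mathrm{Re}\,L(i\kappa)=0$ for all real $\kappa$. So $L$ is odd, and there is a real polynomial $D$ with
\begin{equation}\label{D}
\pi_1=-2D(-\partial_t^2)\,\ddot\omega,\qquad \dot\varrho_2=6u\,D(-\partial_t^2)\,\dot u.
\end{equation}
For the Einstein tensor, $D=1$. Condition (ii) says that $D(0)\neq0$ and that the zeros of $D$ are simple and lie among the $m_a^2$.

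Evaluate the symmetric bilinear form of $\varrho_2$ on $e^{st}$ and $e^{s't}$. The result is $B(s,s')e^{(s+s')t}$ with $B$ a polynomial, and (\ref{D}) determines it:
\begin{equation}
B(s,s')=3\,\frac{sD(-s^2)+s'D(-s'^2)}{s+s'},\qquad B(s,-s)=3D(-s^2)-6s^2D'(-s^2).
\end{equation}
Now let $u=u_0+\mathrm{Re}(u_1e^{imt})$ solve the linearised equation, which means $D(m^2)u_1=0$. Since $B(0,\pm im)=B(\pm im,\pm im)=3D(m^2)$, the oscillating terms drop out and
\begin{equation}\label{rho2}
\varrho_2=3D(0)\,u_0^2+3m^2D'(m^2)\,|u_1|^2.
\end{equation}
The constraint $\varrho_2=0$ is a Friedmann equation in which the mode has energy density $-3m^2|u_1|^2D'(m^2)/D(0)$. The derivative of a polynomial alternates in sign at consecutive simple zeros. Hence every second massive scalar has negative energy. This is a form of Ostrogradsky's theorem that needs no Lagrangian, and it applies also when tensors such as those of Refs.~\cite{NN,RicciFlat} are added.

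We next test $H$ on exact solutions of our theory. For an FLRW metric $\hat g$ with Hubble rate $\hat u$, the vacuum equations are (\ref{wave}) and $d\hat u/dt=-\frac12\gamma_{ij}\dot\varphi^i\dot\varphi^j$. They preserve the constraint $3\hat u^2=\frac12\gamma_{ij}\dot\varphi^i\dot\varphi^j+V$. Fix $a$ and take the initial data
\[
\varphi^i=\epsilon\,\delta^i_a,\qquad\dot\varphi^i=0,\qquad\hat u=\epsilon\,(V/3\epsilon^2)^{1/2}.
\]
They satisfy the constraint, and they are smooth in $\epsilon$ because $V/\epsilon^2\to m_a^2/2>0$. On any bounded time interval we obtain a smooth family of exact solutions of (\ref{E}), with
\begin{equation}
\omega=\epsilon\Big(\frac{m_at}{\sqrt6}+\beta_a\cos m_at\Big)+O(\epsilon^2).
\end{equation}

By covariance $\tilde g$ is again FLRW, and $\tilde\omega-\omega$ depends only on derivatives of $\omega$. So $\tilde\omega=J(\partial_t)\omega+O(\epsilon^2)$ for a real polynomial $J$ with $J(0)=1$. The changes of proper time between $\hat g$, $g$ and $\tilde g$ affect only the $O(\epsilon^2)$ terms. These do not contribute to $\varrho$ at order $\epsilon^2$, because $\varrho_1=0$.

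Put $J_a=J(im_a)$. Condition (i) gives $D(m_a^2)J_a=0$ at order $\epsilon$. At order $\epsilon^2$ it makes (\ref{rho2}) vanish for $u_0=m_a/\sqrt6$ and $|u_1|=m_a|\beta_aJ_a|$. Therefore
\begin{equation}\label{key}
D(0)+3\alpha_am_a^2\,|J_a|^2D'(m_a^2)=0,\qquad a=1,\dots,N.
\end{equation}
Since $D(0)\neq0$, no $J_a$ vanishes. So every $m_a^2$ is a zero of $D$, and all the derivatives $D'(m_a^2)$ have the same sign. Then $D$ has a further zero in each interval $(m_a^2,m_{a+1}^2)$. For $N\geq2$ this contradicts (ii). More precisely, an equation satisfying (i) with $D(0)\neq0$ must carry at least $N-1$ additional modes.

For $N=1$ and $\tilde g=g$ we have $J=1$ and $D=D(0)(1-z/m_1^2)$, so (\ref{key}) gives $\alpha_1=1/3$. This proves (e).

\section{Some Solutions}\label{sec:sol}

Let us first write down the simplest members of the family. For $N=1$ and $\alpha=1/3$, Eq.~(\ref{F}) gives $h_0=z/m^2-1$. Then $n=0$, $c_0=1$ and $b_0=1/6m^2$, and (\ref{E}) is Starobinsky's equation. For $N=1$ and any other $\alpha>0$ we find $n=1$, $b_k=0$ and
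\begin{equation}
c_0=\frac1{1-3\alpha},\qquad c_1=-\frac{3\alpha}{1-3\alpha},\qquad\lambda_0=\frac{3\alpha m^2}{2(1-3\alpha)^2}.
\end{equation}
The field equation is then polynomial,
\begin{equation}
c_0G_{\mu\nu}+c_1K_{\mu\nu}[\Omega]+\lambda_0(\Omega^4-4\Omega+3)g_{\mu\nu}=T_{\mu\nu},\qquad\Omega=1-\frac{c_0R+T}{12\lambda_0}.
\end{equation}

A sixth-order example has $m_1^2=m^2$, $m_2^2=3m^2$ and $\alpha_1=\alpha_2=1/12$. The continued fraction gives $b_k=0$ and
\begin{equation}
(c_0,c_1,c_2)=\left(2,-\tfrac89,-\tfrac19\right),\qquad(\lambda_0,\lambda_1)=\left(2m^2,\tfrac2{27}m^2\right).
\end{equation}
Both of its scalars have positive energy. By (\ref{rho2}), the heavier one would be a ghost in any identically conserved equation with the same modes.

Suppose now that $R\equiv T\equiv0$. The recursion gives $X=X_*$, so $\Phi=1$, $V=0$ and $E_{\mu\nu}=G_{\mu\nu}-T_{\mu\nu}$. Every solution of GR with traceless matter therefore solves (\ref{E}). This includes Kerr--Newman black holes, vacuum gravitational waves and the radiation-filled universe.

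For a static point mass, (\ref{lin}) gives $\varphi^a=-\beta_aMe^{-m_ar}/4\pi r$. Restoring $G$, the weak field is
\begin{equation}\label{newton}
ds^2=-(1+2\Psi_+)dt^2+(1-2\Psi_-)d\mathbf x^2,\qquad\Psi_\pm=-\frac{GM}{r}\Big(1\pm\sum_a\alpha_ae^{-m_ar}\Big).
\end{equation}
This completes the proof of (d) and of the theorem. The field of GR is recovered when the ranges are short. It is also recovered when the strengths are small, an option that Starobinsky's model lacks.

We turn to cosmology, beginning with a correction to the model of Ref.~\cite{EF}. That model can be written as $G_{\mu\nu}+\Lambda g_{\mu\nu}=(1+\zeta\rho)\rho U_\mu U_\nu$, with $\zeta>0$, separately conserved dust and a variable $\Lambda$. The Bianchi identity gives $\nabla_\nu\Lambda=\zeta\rho\dot\rho\,U_\nu$. Near an expanding background, the geodesic flow is then orthogonal to the level surfaces of $\Lambda$. So $U_\nu=-\partial_\nu t$ and $\Lambda=\Lambda(t)$, a mechanism familiar from interacting vacuum models \cite{Wands}. It follows that $\rho\dot\rho$ depends only on $t$. Any inhomogeneous linear mode of the density contrast must therefore behave as $\delta\propto\rho^{-2}\propto a^6$, where $a$ is the scale factor.

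The Raychaudhuri equation, on the other hand, gives $\ddot\delta+2H\dot\delta=\frac12(\rho+2\zeta\rho^2)\delta$, with $H=\dot a/a$. The background obeys $3H^2=\rho+\frac12\zeta\rho^2+\Lambda_0$ and $\dot H=-\frac12(\rho+\zeta\rho^2)$. Substituting $\delta\propto a^6$, we obtain
\begin{equation}
\left(\tfrac{25}{2}\rho+4\zeta\rho^2+16\Lambda_0\right)\delta=0.
\end{equation}
For $\Lambda_0\geq0$ that model thus has no inhomogeneous linear density perturbations, and the reported $t^{4/3}$ mode is absent.

Equation (\ref{E}) has no such hidden constraint, by (a). Its growth rate can be estimated in the usual quasi-static approximation; this estimate is not part of the theorem. Take dust and a cosmological constant, with $H\ll m_a$, $H\ll k/a$ and no free oscillations of the scalars. The background values of $\varphi^a$ are of order $H^2/m_a^2$, so the expansion is that of $\Lambda$CDM to this accuracy. Dust falls in the potential $\Psi_+$, and (\ref{lin}) gives
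\begin{equation}
\ddot\delta+2H\dot\delta=4\pi G\rho\Big(1+\sum_b\frac{\alpha_bk^2}{k^2+a^2m_b^2}\Big)\delta.
\end{equation}
When $k/a$ is far from all the masses, let $\alpha$ be the total strength of the modes lighter than $k/a$. In the matter era the growing solution is
\begin{equation}
\delta\propto t^{(\sqrt{25+24\alpha}-1)/6}.
\end{equation}
Starobinsky's value $\alpha=1/3$ gives the exponent $0.79$. Here every exponent above $2/3$ is possible, and $\alpha=7/3$ gives $t^{4/3}$. However, the same $\alpha$ gives $\Psi_-/\Psi_+=(1-\alpha)/(1+\alpha)$ in (\ref{newton}) at the same physical distance. A long-range effect of this size conflicts with the observed deflection of light, so we do not propose it as a substitute for dark matter.

\section{Conclusions}

We have constructed four-dimensional equations for the metric, of every even order from four upwards, that are consistent in the third way. They conserve matter, evolve causally, have positive energy at the non-linear level and contain the vacuum solutions of GR. They realise every finite set of attractive scalar Yukawa forces, and Starobinsky's model is the only member with a covariant action for its metric alone. We have also shown that the alternating ghosts of higher-order scalar modes come from identical conservation. Giving up the Lagrangian while keeping that identity cannot remove them, whereas replacing the identity by (\ref{bianchi}) does.

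These theories are non-Lagrangian in the same sense as minimal massive gravity: an action exists once further fields are introduced. Our results are classical and hold within the domain $\mathcal U$. They leave open whether a causal metric equation with positive energy can fail to have an action for every choice of additional fields.

\end{document}
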